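\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\cand}{\mathsf{cand}}
\newcommand{\net}{\mathsf{net}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\lst}{\mathsf{list}}
\newcommand{\lf}{\mathsf{left}}
\newcommand{\rt}{\mathsf{right}}
\newcommand{\eu}{\mathrm{e}}

\title{Improved Parameterized Approximation and Hardness for\\ Capacitated $d$-Hitting Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
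\textsc{Capacitated $d$-Hitting Set} asks for a few elements of a universe that can serve all members of a family of sets of size at most $d$. Every set must be served by one of its own elements, and every element has a capacity. Lokshtanov, Sahu, Saurabh, Surianarayanan and Xue [SODA 2025] gave an algorithm, fixed parameter tractable (FPT) in the solution size $k$ and in $d$, with ratio $4/3$ for the size and $2+\epsilon$ for the weight. Assuming the Exponential Time Hypothesis (ETH), they ruled out some unspecified size ratio above $1$, and they asked for the optimal one.

We improve both bounds. Our algorithm returns a solution of size at most $(5/4+\epsilon)k$ whose weight is at most twice the least weight of a solution of size at most $k$. The weight ratio $2$ is optimal under ETH. The running time is $d^{O(k)}2^{k^{O(1)}}|I|^{O(1/\epsilon)}$ on an instance $I$, whereas the earlier parameter dependence was doubly exponential. Under ETH we rule out every size ratio below $8/7$ for $d\ge3$, and below $38/35$ for $d=2$. The optimal size ratio remains open, and for $d\geq 3$ it now lies between $8/7$ and $5/4$.

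The lower bounds rest on a tight result for \textsc{2-CSP}. For every $\Delta\ge3$, a $2/\Delta$ fraction of the constraints of a satisfiable $\Delta$-regular instance can be satisfied in polynomial time. We show that under ETH no larger constant fraction can be guaranteed in FPT time.
\end{abstract}

\section{Introduction}

A hitting set of a family $\cA$ over a universe $U$ is a subset of $U$ that meets every member of $\cA$. Finding a smallest one when the members have at most $d$ elements is the \textsc{$d$-Hitting Set} problem, and the case $d=2$ is \textsc{Vertex Cover}. Guha et al.~\cite{GHKO} introduced a version in which an element can serve only a limited number of sets. An instance of \textsc{Capacitated $d$-Hitting Set} gives every $x\in U$ a capacity $\capa(x)$ and a multiplicity $M(x)$. A solution buys at most $M(x)$ copies of each $x$ and assigns every $A\in\cA$ to a bought copy of an element of $A$, so that no copy of $x$ receives more than $\capa(x)$ sets. Its \emph{size} is the number of copies bought. We work with the most general of the usual variants.

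\smallskip\noindent{\bf Weights:} A copy of $x$ may have a non-negative integer weight $w(x)$. The \emph{weight} of a solution is the total weight of its copies.

\smallskip\noindent{\bf Hard capacities:} The multiplicities are arbitrary. This includes the soft case, in which copies are unlimited.

\smallskip\noindent{\bf Repeated sets:} A set may be listed several times in $\cA$, and each occurrence must be served. For $d=2$ this is \textsc{Capacitated Vertex Cover} in multigraphs.

\smallskip
Polynomial time approximation with hard capacities began with Chuzhoy and Naor~\cite{CN}, who also showed that the weighted problem is as hard to approximate as \textsc{Set Cover}. For the unweighted problem, a line of work~\cite{GHKKS,SK,CGW} ended with the $d$-approximations of Kao~\cite{Kao} and Wong~\cite{Wong}. With the solution size $k$ as parameter, the problem is FPT on simple graphs~\cite{GNW,RR}. Lampis and Vasilakis~\cite{LV} recently showed that the known dependence $k^{O(k)}$ for this case is optimal under ETH.

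The general problem is W[1]-hard, and its parameterized approximability was first studied by Lokshtanov, Sahu, Saurabh, Surianarayanan and Xue~\cite{LSSSX}. They obtained size $4k/3$ and weight ratio $2+\epsilon$ in time $(k/\epsilon)^k2^{k^{O(kd)}}|I|^{O(1)}$, where $|I|$ is the input length. Under ETH they excluded all weight ratios below $2$, and some unspecified size ratio above $1$. They left the optimal size ratio as an open problem, and we know of no later progress on it. Our main result improves both of their approximation ratios.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given a weighted instance $I$ of \textsc{Capacitated $d$-Hitting Set}, an integer $k$ and a rational $0<\epsilon\le1/2$, runs in time
\[ d^{O(k)}\,2^{k^{O(1)}}\,|I|^{O(1/\epsilon)} \]
and either correctly reports that no solution has size at most $k$, or returns a solution of size at most $(5/4+\epsilon)k$ and weight at most $2W^\star$. Here $W^\star$ is the least weight of a solution of size at most $k$, or $\infty$ if there is none.
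\end{theorem}

The exponent of $|I|$ depends on $\epsilon$, but not on $k$ or $d$. Any fixed $\epsilon<1/12$ thus gives an FPT algorithm with better size ratio, weight ratio and parameter dependence than that of~\cite{LSSSX}. By their lower bound, the weight ratio $2$ cannot be improved under ETH. For the size we give explicit lower bounds.

\begin{theorem}\label{thm:hard}
Let $d\ge3$ and $\rho<8/7$, or let $d=2$ and $\rho<38/35$. Assuming ETH, no algorithm with running time $f(k)|I|^{O(1)}$, for computable $f$, distinguishes instances of \textsc{Capacitated $d$-Hitting Set} with a solution of size at most $k$ from those with no solution of size at most $\rho k$. This holds even if all multiplicities are $1$.
\end{theorem}

Explicit constants require an optimal hardness result for sparse \textsc{2-CSP}. An instance of \textsc{2-CSP} consists of a graph $G=(V,E)$, an alphabet $\Sigma$, and a relation $C_e\subseteq\Sigma^2$ for each edge $e$. Its \emph{value} is the largest fraction of edges satisfied by a labeling $V\to\Sigma$. A \emph{list assignment} $\Lambda$ gives each vertex a possibly empty set of labels. It satisfies $e=uv$ if $C_e$ meets $\Lambda(u)\times\Lambda(v)$.

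\begin{theorem}\label{thm:csp}
Let $\Delta\ge3$ and $\eta>0$. Assuming ETH, no algorithm with running time $f(|V|)|\Sigma|^{O(1)}$, for computable $f$, distinguishes the following two kinds of \textsc{2-CSP} instances on simple $\Delta$-regular graphs:
\begin{enumerate}
\item instances of value $1$;
\item instances in which every list assignment $\Lambda$ satisfies at most $\sum_{v\in V}|\Lambda(v)|+\eta|V|$ edges.
\end{enumerate}
\end{theorem}

In the second case the value is at most $2(1+\eta)/\Delta$, and this is tight. Take a spanning tree and one further edge in each component of $G$. These $|V|$ edges form a graph of treewidth $2$, so in a satisfiable instance dynamic programming satisfies all of them in polynomial time. In particular, the FPT threshold for satisfiable \textsc{3-Regular 2-CSP} is exactly $2/3$.

\medskip\noindent{\bf Related Work.}
Our algorithm builds on~\cite{LSSSX}. From there we take the grouping of sets into classes and stars, the geometric rounding of loads, the use of elements with small overlap, and the idea of paying for errors by replacing one optimal element with two. The gadget that forces a coverage threshold in Section~\ref{sec:hard} is also theirs, as is the test of equality by two opposite inequalities. Lemma~\ref{lem:lists} is a fragmentation statement in the spirit of Edwards and Farr~\cite{EF}.

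Lee and Manurangsi~\cite{LM}, under the Unique Games Conjecture, and Minzer and Zheng~\cite{MZ}, without it, ruled out polynomial time $(\Delta/2-o(\Delta))$-approximation of degree-$\Delta$ \textsc{2-CSP} for large $\Delta$. Following Trevisan~\cite{Tre}, they sample constraints at random and take a union bound over all labelings. We also sparsify at random, using random lifts~\cite{AL}, but that union bound is not available when the alphabet is huge compared with the number of variables. Parameterized hardness for list assignments was studied by Guruswami, Ren and Sandeep~\cite{GRS}. Our starting point is the parameterized inapproximability theorem of Guruswami et al.~\cite{GLRSW}.

\medskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:prelim} collects known tools and proves a lemma about lists. Section~\ref{sec:overview} outlines the algorithm, and Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Theorems~\ref{thm:csp} and~\ref{thm:hard} are proved in Sections~\ref{sec:csp} and~\ref{sec:hard}. Section~\ref{sec:conclusion} discusses the remaining gap.

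\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\dots,r\}$, $n=|U|$ and $m=|\cA|$, counting repetitions. For a function $b$ and a set $T$ we write $b(T)=\sum_{s\in T}b(s)$. No solution needs more than $m$ copies, and the case $k\le1$ is trivial. So we assume that $2\le k\le m$ and that all capacities are at most $m$.

As in~\cite{LSSSX}, we replace each $x$ by $\min(M(x),k)$ elements of multiplicity $1$, and put all of them into every set that contained $x$. Solutions of size at most $k$ survive, and new solutions translate back with no larger size or weight. The parameter $d$ grows to at most $dk$, which does not affect the bound in Theorem~\ref{thm:alg}. It therefore suffices to treat the following form of the problem.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textsc{Weighted Capacitated $d$-Hitting Set}\hfill{\bf Parameter:} $k$\\
{\bf Input:} A universe $U$ with capacities and weights, and a family $\cA$ of sets of size at most $d$.\\
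{\bf Solution:} A set $O\subseteq U$ that admits an \emph{assignment}, that is, a map $\theta:\cA\to O$ with $\theta(A)\in A$ for all $A$ and $|\theta^{-1}(x)|\le\capa(x)$ for all $x$.
\end{tcolorbox}

Bipartite matching decides in polynomial time whether a given set is a solution. We use three classical results.

\begin{proposition}[\cite{Tuza,CM}]\label{prop:tuza}
Any $p$ three-element subsets of an $r$-element set have a hitting set of size at most $(r+p)/4$.
\end{proposition}

\begin{proposition}[\cite{Len,Kan}]\label{prop:ilp}
Feasibility of an integer linear program with $q$ variables can be decided in time $q^{O(q)}$ times a polynomial in its length.
\end{proposition}

For values $z_f$ on the arcs of a directed multigraph, let $\net_z(s)$ be the total on arcs entering $s$ minus the total on arcs leaving $s$. Let $\partial T$ be the set of arcs with exactly one end in $T$. The next statement is a form of the max-flow min-cut theorem.

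\begin{proposition}[\cite{Gale}]\label{prop:flow}
Consider a directed multigraph on $S\cup\{\bot\}$ with integers $u_f\ge0$ on its arcs, and let $b:S\to\mathbb Z$. Suppose that $b(T)+u(\partial T)\ge0$ for all $T\subseteq S$. Then there are integers $z_f$ with $|z_f|\le u_f$ such that $\net_z(s)\le b(s)$ for all $s\in S$.
\end{proposition}

The constant $5/4$ comes from the following lemma. A \emph{list} is a sequence of distinct items. Its \emph{$D$-free prefix} is its longest prefix that avoids the set $D$.

\begin{lemma}\label{lem:lists}
Let $0<\epsilon\le1/2$ and $c=\lceil2/\epsilon\rceil$. For any $p$ lists over $[r]$ there are a set $D\subseteq[r]$ with $|D|\le(r+p)/4+\epsilon r$ and a partition of $[r]\setminus D$ into groups of size at most $c$, such that every nonempty $D$-free prefix lies in one group.
\end{lemma}

\begin{proof}
Form a multigraph on $[r]$ in which each list of length at least two contributes an edge between its first two items. While some vertex has degree at least $3$, delete it. Let $D_1$ be the set of deleted vertices, and suppose that $r_1$ vertices and $p_1$ edges remain. Each deletion removes one vertex and at least three edges, so $4|D_1|+r_1+p_1\le r+p$.

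For each list whose edge remains and which has a third item outside $D_1$, take the triple of its first three items. By Proposition~\ref{prop:tuza} these triples have a hitting set $D_2$ of size at most $(r_1+p_1)/4$. Thus $|D_1\cup D_2|\le(r+p)/4$.

After deleting $D_2$, every component is a path or a cycle. From each component with $t>c$ vertices delete every $(c+1)$-th vertex, starting with the first. This removes $\lceil t/(c+1)\rceil\le2t/c\le\epsilon t$ vertices and leaves components of size at most $c$. Let $D$ consist of all deleted vertices, and let the groups be the final components. Every $D$-free prefix has length at most two, and one of length two is an edge of the final multigraph.
\end{proof}

\section{Technical Overview of the $(\frac54+\epsilon)$-approximation Algorithm}\label{sec:overview}

Suppose that we have found a part $S$ of an optimal solution $O$, and call the $r$ unknown elements of $O\setminus S$ \emph{items}. We compute a small set of candidates. If it contains an item, we branch and enlarge $S$. Otherwise we show that the candidates complete $S$ to a good solution.

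The sets of $\cA$ are divided into $|S|$ stars, one for each $s\in S$, and the items must serve enough sets in every star. List the items by their contribution to a star, largest first. If we \emph{double} an item, replacing it by two similar elements, the surplus pays for small relative errors in that item and in all later ones. Only the prefix before the first doubled item has to be treated exactly.

The algorithm of~\cite{LSSSX} optimizes a single item greedily, so it doubles one of the first two items of each list. We instead choose up to $c$ items jointly by exhaustive search. It is then enough that the prefixes link the items into groups of size at most $c$. By Lemma~\ref{lem:lists} this takes about $(r+|S|)/4\le k/4$ doublings.

The main difficulty is that a group may be responsible for several stars, so there is no single quantity to maximize. The search needs to know how many sets each star requires, up to an error that may be tiny compared with this number. We cannot afford to guess these numbers, and the input does not determine them, because elements of $S$ can pass load to each other. We resolve this by clustering $S$ according to how much load can be passed. The requirement of a cluster can be guessed up to a small fraction of the load that crosses its boundary, and an error of that size can be rerouted. There are up to $2|S|-1$ clusters, but they give rise to only $|S|$ lists.

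Finally, for each group we collect many disjoint tuples of candidates, cheapest first. Independent random choices among them have small overlaps, and none of them is heavier than the tuple it replaces. This gives the weight ratio $2$ with no rounding of weights.

\section{A $(\frac54+\epsilon)$-approximation Algorithm}\label{sec:alg}

Theorem~\ref{thm:alg} follows from the next lemma by branching.

\begin{lemma}\label{lem:main}
Given $S\subseteq U$ with $|S|\le k$, one can compute in time $B\cdot|I|^{O(1/\epsilon)}$ a set $\cand(S)\subseteq U\setminus S$ of size at most $B=d\,(k\log_2 m)^{k^{O(1)}}$ with the following property. If $O$ is a solution with $S\subseteq O$, $|O|\le k$ and $O\cap\cand(S)=\emptyset$, then $S\cup\cand(S)$ contains a solution of size at most $(5/4+\epsilon)|O|$ and weight at most $2w(O)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:alg}}]
Start with $S=\emptyset$. At a node $S$ of the search tree, test every subset of $S\cup\cand(S)$ of size at most $(5/4+\epsilon)k$. If $|S|<k$, recurse on $S\cup\{x\}$ for every $x\in\cand(S)$. Return the lightest solution found. If there is none, report that no solution has size at most $k$.

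Let $O$ be a solution of size at most $k$ and weight $W^\star$, and let $S$ be an inclusion-maximal node with $S\subseteq O$. Then $O\cap\cand(S)=\emptyset$, so by Lemma~\ref{lem:main} a suitable solution is found at $S$. The total time is $(k+B)^{O(k)}|I|^{O(1/\epsilon)}$. The inequality $(\ln m)^q\le q!\,m$ turns this into the stated bound.
\end{proof}

\subsection{Construction of the Candidate Set}

Fix $S$, and put $c=\lceil2/\epsilon\rceil$, $\xi=1/(16k^6)$ and $N=8dk^3/\xi$. Let
\[ \Gamma=\{a2^p:\ a,p\in\mathbb Z,\ 0\le a\le2/\xi,\ 0\le p\le\log_2m\}. \]
Every integer $z\in[0,m]$ can be rounded up or down to a member of $\Gamma$ with error at most $\xi z$.

For $E\subseteq S$ let $\cA_E=\{A\in\cA:A\cap S=E\}$. We call $E$ a \emph{class} if $\cA_E\ne\emptyset$. An element of $U\setminus S$ is \emph{heavy} if, for some class $E$, it lies in more than $|\cA_E|/(8k^2)$ sets of $\cA_E$. The other elements of $U\setminus S$ are \emph{light}. There are at most $2^k\cdot8dk^2$ heavy elements.

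Fix linear orders on $S$ and on the classes. We define a family $\Pi$ of functions that pick an element $\pi(E)\in E$ from each class. A member of $\Pi$ is described as follows. For each pair $s<s'$ in $S$ choose a threshold $E_{ss'}$, which is a class or $\infty$. The classes chosen as thresholds are \emph{exceptional}, and $\pi$ is arbitrary on them. In any other class $E$ that contains $s<s'$, we say that $s$ \emph{beats} $s'$ if $E<E_{ss'}$, and that $s'$ beats $s$ otherwise. Then $\pi(E)$ is the element that beats all others in $E$. Descriptions that leave some $\pi(E)$ undefined are discarded. Clearly $|\Pi|\le((2^k+1)k)^{k^2}$.

Given $\pi$, the \emph{star} of $s\in S$ is $\cA^\pi_s=\bigcup_{\pi(E)=s}\cA_E$. We put $a(s)=|\cA^\pi_s|-\capa(s)$.

\begin{definition}
A \emph{profile} consists of
\begin{itemize}
\item a function $\pi\in\Pi$ and an integer $1\le q\le\min(c,k)$;
\item numbers $\hat g(i,s)\in\Gamma$ for $i\in[q]$ and $s\in S$;
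\item at most $2k$ \emph{demands} $(J,C,\tau)$, where $J\subseteq[q]$, $C\subseteq S$, and $\tau-a(C)$ is a signed sum of at most $k^3$ members of $\Gamma$.
\end{itemize}
A tuple $(x_1,\dots,x_q)$ of distinct light elements \emph{realizes} the profile if there are pairwise disjoint subfamilies $Y_{i,s}\subseteq\cA^\pi_s$, with $x_i$ in every set of $Y_{i,s}$, such that for all $i$, $s$ and all demands
\[ \sum_{s\in S}|Y_{i,s}|\le\capa(x_i),\qquad \hat g(i,s)\le|Y_{i,s}|\le2\hat g(i,s),\qquad \sum_{i\in J,\,s\in C}|Y_{i,s}|\ge\tau. \]
\end{definition}

The set $\cand(S)$ is built in two steps.
\begin{enumerate}
\item Add all heavy elements.
\item For each profile, repeat the following up to $N$ times. Among the tuples that realize the profile and are disjoint from those already picked for it, pick one of least weight and add its elements.
\end{enumerate}

The number of profiles is $(k\log_2 m)^{k^{O(1)}}$, and there are at most $n^c$ tuples of each length. By Hall's theorem, disjoint families $Y_{i,s}$ of prescribed sizes exist if and only if, for all $s$ and $J\subseteq[q]$, the sum $\sum_{i\in J}|Y_{i,s}|$ is at most the number of sets in $\cA^\pi_s$ that contain some $x_i$ with $i\in J$. So testing a tuple is an integer program in at most $k^2$ variables, and Proposition~\ref{prop:ilp} applies. This proves the size and time bounds of Lemma~\ref{lem:main}.

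\subsection{Proof of Lemma~\ref{lem:main}}

Let $O$ be as in the lemma, and write $O\setminus S=\{o_1,\dots,o_r\}$. We call the indices in $[r]$ \emph{items}. Every $o_i$ is light, so together they meet at most a $1/(8k)$ fraction of each $\cA_E$. In particular $\emptyset$ is not a class.

\subsubsection{The load network}

Among the assignments for $O$, choose $\theta$ to maximize the sum of $\mathrm{rank}(A\cap S)\cdot\mathrm{rank}(\theta(A))$ over the sets $A$ with $\theta(A)\in S$. The ranks refer to the two fixed orders. Let $y(E,s)$ be the number of sets of $\cA_E$ assigned to $s\in E$, and let $\pi(E)$ maximize it. At least half of $\cA_E$ is assigned to $S$, so
\begin{equation}\label{eq:plur}
y(E,\pi(E))\ge|\cA_E|/(2k).
\end{equation}

\begin{claim}\label{cl:pi}
The function $\pi$ belongs to $\Pi$, with a description such that $y(E,s)=0$ whenever $E$ is not exceptional and $s\ne\pi(E)$.
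\end{claim}

\begin{proof}
For $s<s'$ let $E_{ss'}$ be the first class $E\supseteq\{s,s'\}$ with $y(E,s')>0$, or $\infty$ if there is none. Let $E\supseteq\{s,s'\}$ be a non-exceptional class. If $E<E_{ss'}$, then $y(E,s')=0$. If $E>E_{ss'}$, then $y(E,s)=0$. Indeed, otherwise $s$ and $s'$ could exchange a set of $\cA_E$ for a set of $\cA_{E_{ss'}}$, and the maximized sum would increase. So a beaten element receives no set of $\cA_E$. By~\eqref{eq:plur}, $\pi(E)$ is never beaten, and hence it beats all other elements of $E$.
\end{proof}

We build a directed multigraph on $S\cup\{\bot\}$ with a \emph{flow} $y_f\in[0,m]$ on each arc $f$.
\begin{itemize}
\item For each exceptional class $E$ and each $s\in E\setminus\{\pi(E)\}$, there is an arc from $\pi(E)$ to $s$ with flow $y(E,s)$.
\item For each $s\in S$, there is an arc from $\bot$ to $s$ with flow $\capa(s)-|\theta^{-1}(s)|$.
\end{itemize}
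Let $g(i,s)$ be the number of sets of $\cA^\pi_s$ assigned to $o_i$, and put $t^\star(s)=\sum_ig(i,s)$. The element $s$ receives its whole star, except for $t^\star(s)$ sets and the flow that leaves $s$. It also receives the flow that enters from other nodes of $S$. Therefore
\begin{equation}\label{eq:balance}
t^\star(s)=a(s)+\net_y(s).
\end{equation}

Now run Kruskal's algorithm. Start from singletons, go through the arcs in order of non-increasing flow, and merge the components that contain the two ends. A \emph{cluster} is a component that appears at some time and does not contain $\bot$. There are fewer than $2k$ clusters. For a cluster $C$ let $\lambda_C=\max_{f\in\partial C}y_f$. If $C$ arises by merging its \emph{children} $C_1$ and $C_2$ along the arc $f$, then
\[ \lambda_{C_1}=\lambda_{C_2}=y_f\ge\lambda_C. \]

The next lemma says how accurately the items have to be imitated.

\begin{lemma}\label{lem:reroute}
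Let $R$ be a set of at most $2k$ light elements. Suppose that some sets of $\cA$ are assigned to elements of $R$ that they contain, within the capacities. Let $t(s)$ be the number of these sets in $\cA^\pi_s$. If $t(C)\ge t^\star(C)-\lambda_C/(4k^2)$ for every cluster $C$, then $S\cup R$ is a solution.
\end{lemma}

\begin{proof}
Put $u_f=\lfloor y_f/(4k)\rfloor$ and $b=t-t^\star$. Take a nonempty $T\subseteq S$ and let $\lambda=\max_{f\in\partial T}y_f$. Then $T$ is a union of components formed by the arcs of flow greater than $\lambda$. These are at most $k$ disjoint clusters, each with $\lambda_C\le\lambda$. So $b(T)\ge-\lambda/(4k)$. As $b(T)$ is an integer, $b(T)\ge-\lfloor\lambda/(4k)\rfloor\ge-u(\partial T)$. Take $z$ from Proposition~\ref{prop:flow} and put $y'=y+z\ge0$.

Consider a class $E$. At most $|\cA_E|/(4k)$ of its sets are assigned to $R$, because $R$ is light. By~\eqref{eq:plur}, the arcs of $E$ carry a total $y'$-flow of at most
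\[ \Bigl(1+\frac1{4k}\Bigr)\Bigl(1-\frac1{2k}\Bigr)|\cA_E|\le\Bigl(1-\frac1{4k}\Bigr)|\cA_E|. \]
We can therefore give $y'_f$ unassigned sets of $\cA_E$ to the head of each arc $f$ of $E$, and give the rest to $\pi(E)$. By~\eqref{eq:balance}, the load of $s\in S$ is then at most
\[ |\cA^\pi_s|-t(s)+\net_{y'}(s)\le|\cA^\pi_s|-t^\star(s)+\net_y(s)=\capa(s).\qedhere \]
\end{proof}

\subsubsection{Lists and groups}

For a cluster $C$ put $\tp(i,C)=\max_{s\in C}g(i,s)$ and $\rel(C)=\{i:\tp(i,C)>\lambda_C\}$. If $C$ has children $C_1,C_2$, then
\[ \rel(C_1)\cup\rel(C_2)=\{i:\tp(i,C)>\lambda_{C_1}\}\subseteq\rel(C). \]
We arrange $\rel(C)$ in a list $\lst(C)$. If $C$ is a singleton, we sort by non-increasing $\tp(i,C)$. Otherwise $\lst(C)$ consists of $\lst(C_1)$, then $\rel(C_2)\setminus\rel(C_1)$ in any order, and then the remaining items by non-increasing $\tp(i,C)$.

The links from each cluster to its first child split the clusters into $|S|$ chains, one for each singleton. Within a chain, every list is a prefix of the list of the largest cluster. Apply Lemma~\ref{lem:lists} to these $|S|$ longest lists. We get groups of size at most $c$ and a set $D$ with
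\begin{equation}\label{eq:D}
|D|\le(r+|S|)/4+\epsilon r\le(1/4+\epsilon)|O|.
\end{equation}
For a cluster $C$ define
\[ \gamma_C=\max_{i\in D}\tp(i,C),\qquad \mu_C=\max(\lambda_C,\gamma_C),\qquad J_C=\{i:\tp(i,C)>\mu_C\}, \]
with $\gamma_C=0$ if $D=\emptyset$. Call $C$ \emph{checked} if it is a singleton or if $\gamma_C\le\lambda_{C_1}$.

\begin{claim}\label{cl:scope}
If $C$ is checked and $J_C\ne\emptyset$, then $J_C$ lies in one group.
\end{claim}

\begin{proof}
We have $J_C\subseteq\rel(C)\setminus D$. Since $C$ is checked, all members of $D$ in $\lst(C)$ lie in its sorted final part. They have smaller $\tp(\cdot,C)$ than every member of $J_C$, so they come after all of $J_C$. Hence $J_C$ lies in the $D$-free prefix of $\lst(C)$, and therefore in that of the longest list of its chain.
\end{proof}

Let $G_C=\sum_{i\in J_C,\,s\in C}g(i,s)$. Summing~\eqref{eq:balance} over $C$ gives
\[ G_C=a(C)+\sum_{f\text{ enters }C}y_f-\sum_{f\text{ leaves }C}y_f-\sum_{i\notin J_C,\,s\in C}g(i,s). \]
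The three sums have at most $\binom k2(k-1)+k+k^2/4\le k^3$ terms in all, and each term is at most $\mu_C$. Round the added terms down and the subtracted terms up to members of $\Gamma$. This gives a number $\tau_C$ that is allowed in a demand and satisfies
\begin{equation}\label{eq:tau}
G_C-k^3\xi\mu_C\le\tau_C\le G_C.
\end{equation}

From now on each item of $D$ counts as a group of its own. Every group $Z$ determines a profile, after renumbering its items. The profile uses $\pi$, the numbers $g(i,s)$ rounded down to $\hat g(i,s)\in\Gamma$, and the demand $(J_C,C,\tau_C)$ for each checked cluster with $\emptyset\ne J_C\subseteq Z$.

The tuple $(o_i)_{i\in Z}$ realizes this profile with the families given by $\theta$. It avoids $\cand(S)$, so it was available in every round of the construction. Hence $N$ pairwise disjoint tuples were picked for the profile, and none is heavier than $(o_i)_{i\in Z}$. Fix witnessing families for each of them.

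\subsubsection{Choosing the solution}

For each group outside $D$, draw one of its $N$ tuples uniformly at random. For each item of $D$, make two such draws. All draws are independent. A \emph{slot} is a position in a drawn tuple, so there are $r+|D|\le2k$ slots. A slot $v$ has an item $i_v$, an element $x_v$ and families $Y_{v,s}$. Slots of the same draw have distinct elements and disjoint families.

\begin{claim}\label{cl:overlap}
With positive probability, all slots $v,v'$ from different draws satisfy $x_v\ne x_{v'}$ and
\[ |Y_{v,s}\cap Y_{v',s}|\le\xi\min\bigl(g(i_v,s),g(i_{v'},s)\bigr)\quad\text{for all }s\in S. \]
\end{claim}

\begin{proof}
Given the draw of $v$, the element $x_{v'}$ is uniform on $N$ distinct elements. It equals $x_v$ with probability at most $1/N$, and it lies in a fixed set of $Y_{v,s}$ with probability at most $d/N$. So the expected overlap is at most $2d\,g(i_v,s)/N$, and the same holds with $v$ and $v'$ exchanged. By Markov's inequality each overlap bound fails with probability at most $2d/(\xi N)$. There are fewer than $2k^2$ pairs of slots, and $2k^2(1+2dk/\xi)<N$.
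\end{proof}

Fix such an outcome and let $R\subseteq\cand(S)$ be the set of all $x_v$. By~\eqref{eq:D} we have $|S\cup R|\le(5/4+\epsilon)|O|$. Each group is drawn at most twice, so $w(S\cup R)\le2w(O)$. Assign each set in $\bigcup_{v,s}Y_{v,s}$ to the element of one slot whose family contains it. This respects the capacities. Let $t(s)$ be the number of assigned sets in $\cA^\pi_s$.

\begin{claim}\label{cl:surplus}
Every cluster $C$ satisfies $t(C)-t^\star(C)\ge\gamma_C-4k^3|C|\,\xi\mu_C$.
\end{claim}

\begin{proof}
First let $C$ be checked. Then $t(C)$ is at least $\sum_{v,\,s\in C}|Y_{v,s}|$ minus the sum of the pairwise overlaps in the stars of $C$. We estimate four quantities.
\begin{itemize}
\item The slots of the items in $J_C$ contribute at least $G_C-k^3\xi\mu_C$, by Claim~\ref{cl:scope} and~\eqref{eq:tau}.
\item One slot for each item outside $J_C$ contributes, in total, at least $t^\star(C)-G_C-k^2\xi\mu_C$.
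\item If $\gamma_C>0$, the second slot of an item of $D$ attaining $\gamma_C$ contributes at least $\gamma_C-\xi\mu_C$.
\item All slots of items in $J_C$ belong to one draw. So in a pair of slots from different draws, one has $g(i_v,s)\le\mu_C$ for all $s\in C$. By Claim~\ref{cl:overlap} the overlaps sum to at most $2k^3\xi\mu_C$.
\end{itemize}
Since $3k^3+k^2+1\le4k^3$, the claim holds for $C$.

If $C$ is not checked, then $\gamma_C>\lambda_{C_1}=\lambda_{C_2}\ge\lambda_C$. Hence $\mu_C=\gamma_C\ge\max(\mu_{C_1},\mu_{C_2})$. Also $\gamma_{C_1}+\gamma_{C_2}\ge\gamma_C$. The claim follows by induction on $|C|$, adding the inequalities for $C_1$ and $C_2$.
\end{proof}

As $4k^4\xi=1/(4k^2)$, every cluster satisfies
\[ t(C)-t^\star(C)\ge\gamma_C-\frac{\gamma_C+\lambda_C}{4k^2}\ge-\frac{\lambda_C}{4k^2}. \]
By Lemma~\ref{lem:reroute}, $S\cup R$ is a solution. This proves Lemma~\ref{lem:main}. \qed

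\section{Parameterized Inapproximability of $\Delta$-Regular 2-CSP}\label{sec:csp}

In this section we prove Theorem~\ref{thm:csp}. The source problem is the following.

\begin{proposition}[\cite{GLRSW,LRSZ,Rao}]\label{prop:pih}
Assume ETH and fix $\delta>0$. No FPT algorithm, with the number of variables as parameter, distinguishes value $1$ from value at most $\delta$ for \textsc{2-CSP} on simple biregular bipartite graphs.
\end{proposition}

This is a standard combination of known results. By~\cite{GLRSW,LRSZ}, ETH rules out an FPT algorithm that distinguishes value $1$ from value at most $1-\epsilon_0$ on $3$-regular graphs, for an absolute constant $\epsilon_0>0$. The constraint-versus-variable game of such an instance is a projection game on a simple biregular graph, with value $1$ or at most $1-\epsilon_0/2$. Parallel repetition lowers the value of a projection game at a rate independent of the alphabet~\cite{Rao}. So a constant number of repetitions suffices.

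\subsection{The Constraint Graph}

We may assume $\eta<1$. Put $\beta=\eta/(2\Delta)$ and $g=\lceil8/\beta\rceil$. Fix a simple $\Delta$-regular graph $G_0$ of girth at least $g$~\cite{ES}, and orient its edges $e_1,\dots,e_L$ arbitrarily. Choose $\delta>0$ so small that
\begin{equation}\label{eq:delta}
(\eu^3\Delta^2\delta/\beta)^\beta\le\tfrac12(\Delta^2+1)^{-L}.
\end{equation}
All of these depend only on $\Delta$ and $\eta$. Let $P$ be an instance from Proposition~\ref{prop:pih}, with alphabet $\Sigma$, edge set $F$, left degree $d_1$ and right degree $d_2$. The ends of $f\in F$ are $\lf(f)$ and $\rt(f)$.

\medskip\noindent{\bf Construction:}
For a large integer $R$ let $\Omega=F^L\times[R]$ and $V=V(G_0)\times\Omega$. A \emph{$j$-block} is a maximal set of points of $\Omega$ that agree in coordinates $j+1,\dots,L$. It has $m_j=|F|^{j-1}R$ points with any given $j$-th coordinate.

For each $j\in[L]$ choose two permutations $\alpha_j,\alpha'_j$ of $\Omega$, all independently. The first is uniform among those that preserve the $j$-block and the left end of the $j$-th coordinate. The second is uniform among those that preserve the $j$-block and the right end of the $j$-th coordinate. Let $e_j=(u,u')$. For every $\omega\in\Omega$, join $(u,\alpha_j(\omega))$ to $(u',\alpha'_j(\omega))$ by an edge of \emph{color} $j$. The resulting graph $G$ is a lift of $G_0$, so it is simple, $\Delta$-regular and of girth at least $g$.

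A \emph{potential edge} of color $j$ is a pair $(u,a),(u',b)$ such that $a$ and $b$ lie in the same $j$-block and $f=(\lf(a_j),\rt(b_j))$ belongs to $F$. We say that it \emph{tests} $f$. Every edge of $G$ is a potential edge. Each vertex over $u$ or $u'$ lies on $Q_j=d_1d_2m_j\ge R$ potential edges of color $j$.

\begin{lemma}\label{lem:spread}
Any $q$ distinct potential edges of color $j$ are all present with probability at most $(\eu^2/Q_j)^q$.
\end{lemma}

\begin{proof}
There are at most $m_j^q$ ways to choose the points $\omega$ that produce them. The permutation $\alpha_j$ shuffles cells of size $d_1m_j$ independently, and $\alpha'_j$ shuffles cells of size $d_2m_j$. Since $h(h-1)\cdots(h-i+1)\ge(h/\eu)^i$ for $i\le h$, each choice occurs with probability at most $(\eu/(d_1m_j))^q(\eu/(d_2m_j))^q$.
\end{proof}

We need two properties of $G$, neither of which mentions the alphabet. Put $T=R^{2/3}$. A \emph{splitting below $j$} treats each edge $vv'$ of color less than $j$ in one of two ways. It discards the edge, or it replaces it by an edge between $(v,i)$ and $(v',i')$ for some $i,i'\in[\Delta]$. This gives a graph on $V\times[\Delta]$, whose components with more than $T$ nodes are called \emph{large}.

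A \emph{table} is a set of triples $(K,K',f)$, where $K,K'$ are large components and $f\in F$. It \emph{accepts} a potential edge $(v,v')$ of color $j$ testing $f$ if it has a triple $(K,K',f)$ with $(v,i)\in K$ and $(v',i')\in K'$ for some $i,i'$.

\begin{lemma}\label{lem:graph}
With probability tending to $1$ as $R\to\infty$, the following both hold.
\begin{enumerate}
\item[(A)] Every connected subgraph of $G$ with $t\le T$ vertices has at most $t-1+\beta t$ edges.
\item[(B)] For every $j$, every splitting below $j$, and every table that accepts at most a $\Delta^2\delta$ fraction of the potential edges of color $j$, at most $\beta|\Omega|$ edges of $G$ of color $j$ are accepted.
\end{enumerate}
\end{lemma}

\begin{proof}
A subgraph violating (A) has a cycle, so $t\ge g$. It contains a spanning tree and $q=\lceil\beta t\rceil$ further edges, which we describe as follows. Choose a root in $|V|$ ways. In breadth-first order, choose the colors that lead from each vertex to its children, in at most $2^{\Delta t}$ ways in all. A child along color $j$ can be chosen in $Q_j$ ways. For the further edges, choose one end and the color in at most $2^{\Delta t}$ ways in all, and the other ends in at most $t^q$ ways.

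The colors are independent. By Lemma~\ref{lem:spread}, for large $R$ the expected number of such subgraphs is at most
\[ |V|\,4^{\Delta t}\eu^{2t}(\eu^2t/R)^q\le|V|\bigl(4^\Delta\eu^2(\eu^2R^{-1/3})^\beta\bigr)^t. \]
Since $|V|=O(R)$ and $\beta g\ge8$, the sum over $g\le t\le T$ tends to $0$.

For (B), condition on the edges of colors less than $j$. There are at most $(\Delta^2+1)^{L|\Omega|}$ splittings. Each has at most $\Delta|V|/T=O(R^{1/3})$ large components, and hence $2^{O(R^{2/3})}$ tables. Fix a splitting and a table as in (B), and let $q=\lceil\beta|\Omega|\rceil$. By Lemma~\ref{lem:spread}, the probability that $q$ accepted edges are present is at most
\[ \frac{(\Delta^2\delta|\Omega|Q_j)^q}{q!}\Bigl(\frac{\eu^2}{Q_j}\Bigr)^q\le(\eu^3\Delta^2\delta/\beta)^{\beta|\Omega|}. \]
By~\eqref{eq:delta}, (B) fails with probability at most $L\cdot2^{O(R^{2/3})-|\Omega|}$. This tends to $0$, because $|\Omega|\ge R$.
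\end{proof}

Both properties are decidable and depend only on the graph of $P$. Exhaustive search over $R=1,2,\dots$ therefore finds a suitable $G$ deterministically, in time bounded by a computable function of $|F|$.

\subsection{Proof of Theorem~\ref{thm:csp}}

A label of a vertex of $G$ is a sequence of $L$ pairs $(\sigma_i,\sigma'_i)\in\Sigma^2$. The new alphabet has polynomial size, as $L$ is a constant. An edge $(v,v')$ of color $j$ testing $f$ is satisfied if
\begin{itemize}
\item the two labels agree in all positions $i>j$, and
\item the entry $\sigma_j$ at $v$ and the entry $\sigma'_j$ at $v'$ satisfy the constraint $C_f$ of $P$.
\end{itemize}

\noindent{\bf Completeness.} Let $\psi$ satisfy $P$. Give the vertex $(u,a)$ the pairs $(\psi(\lf(a_i)),\psi(\rt(a_i)))$ for $i\in[L]$. This satisfies every edge.

\smallskip\noindent{\bf Soundness.} Let $P$ have value at most $\delta$, and let $\Lambda$ be a list assignment. For each satisfied edge fix a witnessing pair of labels. At most $\Delta$ labels are used at each vertex, and we number them. Let $H$ have a node for each used label and an edge for each witnessing pair. Then $|V(H)|\le\sum_v|\Lambda(v)|$ and $|V(H)|\le\Delta|V|$. We must bound $|E(H)|$.

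The edges of $H$ with colors less than $j$ form a splitting $H_{<j}$. Call an edge of $H$ of color $j$ \emph{late} if both of its ends lie in large components of $H_{<j}$, possibly the same one.

\begin{claim}\label{cl:late}
At most $\beta|\Omega|$ edges of each color $j$ are late.
\end{claim}

\begin{proof}
Edges of smaller colors preserve position $j$ of the label. So all nodes of a large component $K$ of $H_{<j}$ share a pair $(\sigma_j(K),\sigma'_j(K))$. Take the table of all triples $(K,K',f)$ with $(\sigma_j(K),\sigma'_j(K'))\in C_f$. It accepts the edge of $G$ underlying any late edge of color $j$. By (B), it suffices to show that it accepts at most a $\Delta^2\delta$ fraction of the potential edges.

Let $e_j=(u,u')$, and fix a $j$-block and indices $i,i'\in[\Delta]$. We label $P$ at random. For a left variable $x$, choose $a$ uniformly among the points of the block with $\lf(a_j)=x$. If $((u,a),i)$ lies in a large component $K$, give $x$ the label $\sigma_j(K)$, and otherwise give it any label. Label the right variables independently in the same way, using $u'$, $i'$ and $\sigma'_j$.

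For a uniform $f\in F$, the points chosen for its two ends form a uniform potential edge of the block. If that edge is accepted through the indices $i,i'$, then $f$ is satisfied. So this happens with probability at most $\delta$. Summing over $i$ and $i'$ finishes the proof.
\end{proof}

Thus at most $\beta L|\Omega|=\beta\Delta|V|/2$ edges are late. For a node $x$ of $H$, let $j(x)\in[L+1]$ be the largest $j$ for which the component of $x$ in $H_{<j}$ is not large. Call this component the \emph{piece} of $x$. All nodes of a piece have the same value $j(x)$, so the pieces partition $V(H)$.

An edge of color $j$ that is not late has an end $x$ with $j\le j(x)$. If $j<j(x)$, it is an edge of the piece of $x$. Otherwise it is an edge of color $j(x)$ that touches this piece. We count both kinds for a piece $K$ with $t$ nodes and value $j$.

The image of $K$ in $G$ is connected, has at most $t\le T$ vertices, and has as many edges as $K$. By (A), $K$ has at most $t-1+\beta t$ edges.

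For each edge of color $j$ touching $K$, mark one of its ends in the image. Each color is a matching, so the marked vertices are distinct. A path in the image between two of them projects to a nontrivial non-backtracking walk in $G_0$ that avoids $e_j$ and has both ends on $e_j$. Its length is therefore at least $g-1$. A closed walk around a spanning tree of the image has length less than $2t$ and visits every marked vertex. So their number is at most $\max(1,2t/(g-1))\le1+\beta t/2$.

Hence $K$ accounts for at most $(1+3\beta/2)t$ edges, and
\[ |E(H)|\le|V(H)|+\tfrac32\beta\Delta|V|+\tfrac12\beta\Delta|V|\le\sum_v|\Lambda(v)|+\eta|V|. \]
Together with Proposition~\ref{prop:pih}, this proves Theorem~\ref{thm:csp}. \qed

\section{Parameterized Inapproximability of Capacitated $d$-Hitting Set}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. Fix a large constant $t$, and take an instance on $G=(V,E)$ from Theorem~\ref{thm:csp} with $\Delta=6t$ and $\eta=1$. Then $|E|=3t|V|$. The edges of $G$ will be the items. We first describe lists over them, and then realize these lists by sets and capacities.

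\subsection{The Lists at a Vertex}

Name the edges at a vertex $v$ by the pairs $(b,i)\in[t]\times\mathbb Z_6$. The six edges with first coordinate $b$ form \emph{block} $b$. For each $(b,i)$ create a \emph{rule} at $v$, which is the list
\[ (b,i),\quad(b,i+2),\quad(b,i+3),\quad(b+1,-i), \]
with the last entry omitted when $b=t$. There are $6t|V|$ rules, and every edge comes first in some rule.

\begin{lemma}\label{lem:gadget}
Suppose that $\kappa$ of the edges at $v$ carry a label. Suppose also that, in each rule at $v$, the edges of the longest fully labeled prefix have equal labels. Then the number of distinct labels is at most $4t+1-2\kappa/3$.
\end{lemma}

\begin{proof}
Let $K_b\subseteq\mathbb Z_6$ be the labeled positions of block $b$, and let $c_b$ be the number of distinct labels on them. Any two positions of equal parity are the first two entries of a rule, so $c_b\le2$. The triple $T_i=\{i,i+2,i+3\}$ contains both parities, so $c_b=1$ whenever $K_b$ contains some $T_i$.

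The triple $T_i$ avoids a position $a$ exactly when $i\in a+\{1,2,5\}$. The differences of $\{1,2,5\}$ cover $\mathbb Z_6$, so any two positions are avoided by a common triple. Hence $c_b=1$ if $|K_b|\ge4$.

Define the \emph{excess} $x_b=c_b+\frac23|K_b|-4$. It is at most $0$ if $|K_b|\le4$. It equals $\frac13$ if $|K_b|=5$, and $1$ if $|K_b|=6$. Call $b<t$ \emph{linked} if blocks $b$ and $b+1$ share a label. Suppose that $b<t$ has positive excess and is not linked.
\begin{itemize}
\item If $|K_b|=6$, the fourth entries of its rules cover block $b+1$. So $K_{b+1}=\emptyset$ and $x_{b+1}=-4$.
\item If $K_b=\mathbb Z_6\setminus\{a\}$, then $K_{b+1}$ avoids $-a-\{1,2,5\}$, whose complement is $T_{-a}$. Either $K_{b+1}=T_{-a}$ and $x_{b+1}=-1$, or $|K_{b+1}|\le2$ and $x_{b+1}\le-\frac23$.
\end{itemize}
In both cases $x_b+x_{b+1}\le0$ and $x_{b+1}<0$, so these pairs of blocks are disjoint. Every other block of positive excess is linked or is the last one. If $\ell$ blocks are linked, it follows that $\sum_bx_b\le\ell+1$. The number of distinct labels is at most $\sum_bc_b-\ell\le4t+1-2\kappa/3$.
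\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\noindent{\bf Construction:}
Identify the labels with $1,\dots,|\Sigma|$. For every edge $e$ and every pair in $C_e$, create an \emph{element of $e$}. It has a label at each end of $e$. Let $N$ be the larger of $|\Sigma|$ and the number of these elements. Put
\[ Q=10N,\qquad B_j=Q^{9-2j},\qquad C_j=Q^{8-2j}\qquad(1\le j\le4). \]
Consider a rule $(e_1,\dots,e_z)$ at a vertex $v$. Labels below are those at $v$. The rule gets one or two new elements, called \emph{hubs}, each with \emph{threshold} $\tau=B_1+\dots+B_z$.
\begin{itemize}
\item For $d\ge3$ it gets one hub $h$. For each $j\ge2$, and all elements $x$ of $e_1$ and $x'$ of $e_j$ with different labels, add $C_j$ copies of $\{h,x,x'\}$. An element $x$ of $e_j$, for $1\le j\le z$, now lies in at most $B_j$ sets together with $h$. Add copies of $\{h,x\}$ until it lies in exactly $B_j$.
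\item For $d=2$ it gets two hubs $h^+$ and $h^-$. For $j\ge2$ and an element $x$ of $e_j$ with label $\sigma$, add $B_j\pm C_j\sigma$ copies of $\{h^\pm,x\}$. For an element $x$ of $e_1$ with label $\sigma$, add $B_1\mp(C_2+\dots+C_z)\sigma$ copies of $\{h^\pm,x\}$. For an element of $e_j$ these numbers lie between $0$ and $2B_j$.
\end{itemize}
For each hub $h$, add $\tau+1$ copies of $\{h\}$, and let $\capa(h)$ be the number of sets containing $h$ minus $\tau$. All other capacities are $m$, and all multiplicities are $1$. The instance has polynomial size.

Each set contains exactly one hub. So a subset of the universe is a solution if and only if it contains all hubs and, for each hub, its non-hub elements meet at least $\tau$ of that hub's sets.

Let $\nu\in\{1,2\}$ be the number of hubs per rule, and put $k=(3+6\nu)t|V|$.

\smallskip\noindent{\bf Completeness.} Given a satisfying labeling, take all hubs and the matching element of each edge. These are $k$ elements. In every rule the chosen elements have equal labels, so they meet exactly $\tau$ sets of each of its hubs.

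\smallskip\noindent{\bf Soundness.} Suppose that the second case of Theorem~\ref{thm:csp} holds, and let $O$ be a solution. It contains an element of the first edge of every rule, since otherwise at most $2NB_2<\tau$ sets of a hub of that rule are met. So $O$ contains an element of every edge. Call an edge \emph{single} if $O$ contains exactly one of its elements, and give the edge that element's labels.

We claim that the hypothesis of Lemma~\ref{lem:gadget} holds at every vertex. Otherwise, in some rule the edges $e_1,\dots,e_j$ are single, and $e_j$ is the first whose label differs from that of $e_1$. Read $B_{z+1}$ and $C_{z+1}$ as $0$. For $d\ge3$, the number of sets of the hub that are met is at most
\[ B_1+\dots+B_j-C_j+NB_{j+1}. \]
For $d=2$, the number for one of the two hubs is at most
\[ B_1+\dots+B_j-C_j+2NC_{j+1}+2NB_{j+1}. \]
Both are less than $\tau$, because $C_j\ge10NB_{j+1}\ge10NC_{j+1}$. This is a contradiction.

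Let $\Lambda(v)$ be the set of labels at $v$ of the single edges, and let $Z$ be the number of single edges. Every single edge is satisfied by $\Lambda$, and it is counted by $\kappa$ at both of its ends. By Theorem~\ref{thm:csp} and Lemma~\ref{lem:gadget},
\[ Z\le\sum_v|\Lambda(v)|+|V|\le(4t+2)|V|-\tfrac43Z. \]
So $Z\le\frac17(12t+6)|V|$, and
\[ |O|\ge6\nu t|V|+2|E|-Z\ge\tfrac17\bigl((30+42\nu)t-6\bigr)|V|. \]
For $\nu=1$ this gives $|O|/k\ge(72t-6)/(63t)$, which tends to $8/7$ as $t\to\infty$. For $\nu=2$ it gives $|O|/k\ge(114t-6)/(105t)$, which tends to $38/35$. Choosing $t$ large enough in terms of $\rho$ proves Theorem~\ref{thm:hard}. \qed

\section{Conclusion}\label{sec:conclusion}

Under ETH, the best weight ratio that an FPT algorithm can achieve for \textsc{Capacitated $d$-Hitting Set} is exactly $2$, and the threshold for satisfiable $\Delta$-regular \textsc{2-CSP} is exactly $2/\Delta$. We have not determined the best size ratio. It lies between $8/7$ and $5/4$ for $d\ge3$, and between $38/35$ and $5/4$ for $d=2$.

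Both of our bounds come from one extremal question: how many items must be deleted from $p$ lists over $r$ items so that the surviving prefixes form small groups? Section~\ref{sec:alg} uses Lemma~\ref{lem:lists} as a black box. Replacing its constant $1/4$ by a smaller $\rho_0$, with any constant group size, would give the ratio $1+\rho_0+\epsilon$. Our proof of that lemma uses only the first three items of each list, while the lower bound already uses four.

It would be interesting to find the best constant in Lemma~\ref{lem:lists}, and to decide whether it always yields matching hardness. The second question appears to require hardness of approximating \textsc{2-CSP} on every family of bounded-degree graphs that cannot be cut into small pieces, which is close to a conjecture of Romero, Wrochna and \v{Z}ivn\'y~\cite{RWZ}.

\end{document}
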